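\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Optimal Reach in the Heavy Higgs Boson Mass from Precision Yukawa Coupling Measurements at Higgs Factories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how heavy an additional Higgs doublet can be while still shifting a Yukawa coupling of the 125~GeV boson by an amount visible at a Higgs factory. In two-doublet models the shift falls as $1/M^2$, and scans find sensitivity somewhat beyond 5~TeV. We allow any number of doublets and gauge singlets, with CP violation, and require at tree level only a stable vacuum and perturbative unitarity. We prove a closed-form bound on the shift. Its leading term is proportional to the singlet admixture of the Higgs boson and falls only as $1/M$. An explicit model attains this behavior, and we find the optimal coefficient exactly. Take a singlet admixture of 0.05, which lowers the $hZZ$ coupling by 0.13\%. A 1.5\% shift of the $b$ coupling at $\tan\beta=50$ can then come from a doublet at 143~TeV, and it requires a charged Higgs boson below 148~TeV. For a 3\% shift of the charm coupling in flavorful models at $\tan\beta=300$, the two numbers are 430 and 439~TeV. With no singlet admixture, no model can exceed 18 and 30~TeV, respectively.
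\end{abstract}

\maketitle

\section{Introduction}

The Higgs boson $h$ found in 2012~\cite{discovery} behaves, so far, as the Standard Model (SM) predicts. The proposed $e^+e^-$ Higgs factories would measure its couplings to $b$, $\tau$ and $c$ to about one percent or better, and its coupling to the $Z$ at the per-mil level~\cite{factories}. If the Yukawa couplings were found to deviate in a non-universal way, a second Higgs doublet would be a leading explanation. We would then want to know how heavy that doublet could be.

Maayergi, Walker and Peskin~\cite{MWP} studied this question by scanning the two-Higgs-doublet model (2HDM) for $1<\tan\beta<10$. They considered both the conventional Yukawa assignments and the flavorful ones of Ref.~\cite{F2HDM}, and found observable deviations for masses above 5~TeV. A later survey of minimal supersymmetry gave 2--3~TeV~\cite{MSSM}. Peskin~\cite{Peskin} estimated the reach for a heavy doublet, including large $\tan\beta$, and separately for a heavy singlet. In all of these studies the effect of a doublet of mass $M$ decouples as $v^2/M^2$~\cite{GH}, so the reach grows only as the square root of the precision.

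This scaling is not general. If $h$ has a small singlet component, the doublet can decouple as $v/M$. The mechanism is known. Exchange of a heavy doublet generates a dimension-5 Yukawa coupling for a lighter singlet~\cite{Batell,Delaunay}, and Higgs--singlet mixing passes such a coupling on to $h$, as in studies of singlet-extended supersymmetry, of flavons and of the electron Yukawa coupling~\cite{mixing}. The doublet--singlet pair also appears in the classification of Ref.~\cite{Erdelyi}. To our knowledge, the largest effect this mechanism can produce has not been determined. Existing limits from unitarity and stability treat the 2HDM~\cite{KY,2HDMbounds}, or they bound the scale at which some new state must appear~\cite{Luty}, which need not be the mass of the doublet.

In this paper we solve the problem at tree level for all Higgs sectors built from doublets and singlets. Let $\kappa_f$ and $\kappa_V$ be the couplings of $h$ to a fermion $f$ and to $W,Z$, relative to the SM. Let $M$ be the lightest charged Higgs mass and $\sigma\le\sqrt{1-\kappa_V^2}$ the singlet admixture of $h$. We will show that, for $M>M_0$,
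\begin{equation}
|\kappa_f-\kappa_V|\le \zeta_f\,v\,
\frac{\sqrt{\Lambda/2}\;\sigma M+\sqrt{\Lambda/3}\;m_h}{M^2-M_0^2}\,.
\label{main}
\end{equation}
Here $\zeta_f$ generalizes $\tan\beta$, $\Lambda=8\pi$ is the unitarity limit, and $M_0\simeq1.02$~TeV. We will also compute the best possible coefficient of the $1/M$ term. It is only 0.6\% below $\sqrt{\Lambda/2}$. The reach is therefore linear in the precision, and no model in this class does better.

Section~II defines the models and our assumptions. Section~III presents an explicit model with $1/M$ decoupling. Section~IV proves Eq.~(\ref{main}) and finds the optimal coefficient. Section~V converts these results into a mass reach, and Section~VI concludes.

\section{Structure of doublet--singlet Higgs models}

\subsection{Scalar Potential}

We consider $N\ge2$ Higgs doublets and any number of real gauge singlets, with the most general renormalizable potential $V$. No discrete symmetry is imposed, and CP may be violated. We use the Higgs basis, in which one doublet $\Phi$ carries the full expectation value $v=246$~GeV and the doublets $H_a$ carry none. The singlets are shifted to have zero expectation value.

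The boson $h$ is a mass eigenstate with $m_h=125$~GeV, not necessarily the lightest one. By a unitary rotation of the $H_a$ and an orthogonal rotation of the singlets, we can arrange that it involves only one extra doublet $H$ and one singlet $s$:
\begin{equation}
h=\kappa\,(\phi-v)+\eta\,\chi+\sigma s\,,\qquad \kappa^2+\eta^2+\sigma^2=1\,.
\label{hdef}
\end{equation}
Here $\phi=\sqrt2\,\mathrm{Re}\,\Phi^0$, $\chi=\sqrt2\,\mathrm{Re}\,H^0$, and $\kappa,\eta,\sigma\ge0$. Then $\kappa_V=\kappa$. In the CP-conserving 2HDM, $\sigma=0$ and $\eta=|\cos(\beta-\alpha)|$. If a model has no singlet, we add a decoupled one.

The quartic terms involving only $\Phi$, $H$ and $s$ are
\begin{align}
V_4={}&\lambda|\Phi|^4+\lambda_H|H|^4+Z_3|\Phi|^2|H|^2+Z_4|\Phi^\dagger H|^2\nonumber\\
&+\tfrac12s^2\big(\lambda_p|\Phi|^2+\lambda_p'|H|^2\big)+\tfrac14\lambda_ss^4\nonumber\\
&+\big[\tfrac12Z_5(\Phi^\dagger H)^2+\mathrm{h.c.}\big]\nonumber\\
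&+\big[(Z_6|\Phi|^2+Z_7|H|^2+Z_8s^2)\,\Phi^\dagger H+\mathrm{h.c.}\big].
\end{align}
Only the real parts of $Z_5$ and $Z_6$ will enter, and we use the same symbols for them. We write $Z_{345}=Z_3+Z_4+Z_5$.

We make two assumptions, both at tree level.

\emph{Stability.} The electroweak vacuum is a global minimum of $V$. We set $V=0$ there, so that $V\ge0$ everywhere.

\emph{Unitarity.} At high energy, the $s$-wave amplitudes for two-body scalar scattering form the matrix $a_0=-T/16\pi$. In a basis of real fields, $T$ acts on symmetric tensors by $(TB)_{ij}=\frac12V_{,ijkl}B_{kl}$. We assume that all eigenvalues of $T$ lie in $[-\Lambda,\Lambda]$. The usual condition $|a_0|\le\frac12$ gives $\Lambda=8\pi$~\cite{LQT,GI}. Our results hold for any $\Lambda$, so a stricter criterion may be used.

We need only a few matrix elements of $T$. Let $\phi_i$ and $\chi_i$, $i=1,\dots,4$, be the real components of $\Phi$ and $H$, and define the orthonormal states
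\begin{align}
e_1&=\tfrac12\textstyle\sum_i\phi_i\otimes\phi_i\,,\qquad e_2=\tfrac12\sum_i\chi_i\otimes\chi_i\,,\nonumber\\
e_3&=\tfrac1{\sqrt8}\textstyle\sum_i(\phi_i\otimes\chi_i+\chi_i\otimes\phi_i)\,,\quad e_s=s\otimes s\,.
\end{align}
Differentiating $V_4$ gives
\begin{align}
&T_{11}=6\lambda\,,\quad T_{22}=6\lambda_H\,,\quad T_{ss}=3\lambda_s\,,\nonumber\\
&T_{12}=2Z_3+Z_4\,,\quad T_{33}=Z_3+2Z_4+3Z_5\,,\nonumber\\
&T_{1s}=\lambda_p\,,\quad T_{2s}=\lambda_p'\,.
\label{Tel}
\end{align}
The doublet entries agree with Ref.~\cite{GI}. The isosinglet state $\epsilon_{ij}\Phi_iH_j$ has diagonal element $Z_3-Z_4$~\cite{GI}. The restriction of $T$ to any subspace also has norm at most $\Lambda$, whatever other fields are present.

Let $\mu^2=\partial^2V/\partial\chi^2$ in the vacuum. It differs from the $H^+H^-$ entry of the charged mass matrix by $\frac12(Z_4+Z_5)v^2$, and that entry is at least $M^2$. Since $3(Z_4+Z_5)=T_{33}-(Z_3-Z_4)$, we have
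\begin{equation}
\mu^2\ge M^2-\Lambda v^2/3\,.
\label{muM}
\end{equation}

\subsection{Yukawa Sector}

Singlets have no renormalizable couplings to SM fermions. In the fermion mass basis, the diagonal coupling of $f$ is to a combination $\Phi+\sum_a\zeta_{fa}H_a$, with strength $\sqrt2m_f/v$. Define $\zeta_f^2=\sum_a|\zeta_{fa}|^2$. Equation~(\ref{hdef}) then gives (compare Ref.~\cite{Bento})
\begin{equation}
\delta_f\equiv|\kappa_f-\kappa_V|\le\zeta_f\,\eta\,,
\label{yuk}
\end{equation}
with equality for two doublets. A singlet alone rescales all couplings equally. Within this class, a nonzero $\delta_f$ is therefore evidence for an additional doublet.

In the 2HDM with $\tan\beta=v_2/v_1$, a fermion that takes its mass from $\Phi_1$ has $\zeta_f=\tan\beta$, and one that takes it from $\Phi_2$ has $\zeta_f=\cot\beta$. The first case includes $b$ and $\tau$ in the Type~II model. Up to corrections of relative order $m_c/m_t$, it also includes the charm quark in all four flavorful models of Ref.~\cite{MWP}.

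\section{Two-Higgs-doublet models with a singlet}
\label{sec:model}

We first show that $1/M$ decoupling occurs in a stable, unitary model. Write $s_\beta=\sin\beta$, $c_\beta=\cos\beta$, $\Phi=c_\beta\Phi_1+s_\beta\Phi_2$ and $H=s_\beta\Phi_1-c_\beta\Phi_2$. With $v_2=vs_\beta$, take
\begin{align}
V={}&\big|MH-g\,s\,\Phi_2\big|^2+\tfrac12m_0^2s^2\nonumber\\
&+\bar\lambda\big(|\Phi_2|^2-\tfrac12v_2^2-bs-\gamma s^2\big)^2 .
\label{model}
\end{align}
This potential is renormalizable. For $\bar\lambda,m_0^2>0$ it is a sum of squares, and it vanishes only at $s=0$, $H=0$, $|\Phi|^2=v^2/2$. The electroweak vacuum is thus the global minimum. The charged and CP-odd bosons have mass exactly $M$.

The quartic terms do not contain $\Phi_1$. The symmetry $\Phi_1\to-\Phi_1$ is therefore broken only softly in $V$, and the hard-breaking couplings $\lambda_6,\lambda_7$ scanned in Ref.~\cite{MWP} are absent. Any of the eight Yukawa assignments of that paper can be used.

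In the basis $(\phi,\chi,s)$, the CP-even mass matrix is
\begin{gather}
pp^T+2\bar\lambda\,qq^T+\mathrm{diag}(0,0,m_0^2)\,,\\
p=(0,M,-gv_2)\,,\qquad q=(v_2s_\beta,-v_2c_\beta,-b)\,.\nonumber
\end{gather}
We require that $u=(\kappa,\eta,\sigma)$ be an eigenvector with eigenvalue $m_h^2$. The three components of this condition are equivalent to
\begin{align}
\eta&=\frac{g\,v_2\,\sigma M+m_h^2\,\kappa\cot\beta}{M^2-m_h^2}\,,\label{etamodel}\\
\bar\lambda&=\frac{m_h^2\,\kappa}{2v_2s_\beta\,(q\cdot u)}\,,\label{lambar}\\
m_0^2&=m_h^2\Big[1+\frac{b\,\kappa}{\sigma v_2s_\beta}+\frac{gv_2(\eta+\kappa\cot\beta)}{\sigma M}\Big].\label{m0}
\end{align}
These equations are exact. For given $\sigma>0$, $g$, $\beta$ and large $M$, Eq.~(\ref{etamodel}) and the normalization of $u$ fix $\eta$ and $\kappa$. For given $b$, the other two equations then fix $\bar\lambda$ and $m_0^2$.

We see that $\eta\simeq g\,\sigma v_2/M$. The reason is that integrating out the doublet sets $H\simeq g s\Phi_2/M$, which produces the dimension-5 operator of Refs.~\cite{Batell,Delaunay}.

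The parameter $b$ controls the mass of the singlet-like boson. For any $m_S>0$, define
\begin{equation}
\lambda_S=\frac{(1-\sigma^2)m_h^2+\sigma^2m_S^2}{2v^2}\,,
\label{lamS}
\end{equation}
and choose
\begin{equation}
b=\frac{s_\beta^2\,\sigma\sqrt{1-\sigma^2}\,(m_S^2-m_h^2)}{2\lambda_Sv}\,.
\label{bchoice}
\end{equation}
As $M\to\infty$, Eqs.~(\ref{lambar}) and (\ref{m0}) give
\begin{equation}
\bar\lambda\to\frac{\lambda_S}{s_\beta^4}\,,\qquad m_0^2\to\frac{m_h^2m_S^2}{2\lambda_Sv^2}\,,
\end{equation}
and both limits are positive. One CP-even eigenvalue grows as $M^2$. The other two tend to those of the $(\phi,s)$ block without the term $pp^T$. That block has determinant $2\bar\lambda v^2s_\beta^4m_0^2\to m_h^2m_S^2$, so the singlet-like mass tends to $m_S$.

Finally we check unitarity. The quartic terms involve only $\Phi_2$ and $s$, and they have an $O(4)$ symmetry. Their portal and singlet couplings are
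\begin{equation}
\bar\lambda_p=2g^2-4\bar\lambda\gamma\,,\qquad\bar\lambda_s=4\bar\lambda\gamma^2\,.
\label{barcouplings}
\end{equation}
The nonzero eigenvalues of $T$ are $2\bar\lambda$, $\bar\lambda_p$ and those of
\begin{equation}
\begin{pmatrix}6\bar\lambda&\bar\lambda_p\\ \bar\lambda_p&3\bar\lambda_s\end{pmatrix}.
\label{block}
\end{equation}
The diagonal entries are nonnegative, so the larger eigenvalue of this block bounds all the others in modulus. For $\gamma=0$, unitarity reduces to
\begin{equation}
4g^4\le\Lambda(\Lambda-6\bar\lambda)\,.
\label{unit0}
\end{equation}

\section{Constraints on the doublet mixing}

We now return to the general model and bound $\eta$. The difficulty is that the cubic couplings and the singlet mass parameter are dimensionful, so $T$ does not constrain them. We will remove them using stability.

\subsection{Vacuum stability}

Set to zero all fields except $\phi$, $\chi$ and $s$. The restricted potential is a nonnegative polynomial of degree at most four. It is even under the gauge transformation $(\phi,\chi)\to(-\phi,-\chi)$, and it vanishes with its gradient at $(v,0,0)$. With $X=\phi^2-v^2$, the most general such polynomial is
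\begin{align}
V={}&\tfrac14\lambda X^2+\tfrac12X(as+Z_6\phi\chi)\nonumber\\
&+\tfrac12m^2s^2+A\phi\chi s+\tfrac12\mu^2\chi^2\nonumber\\
&+\tfrac14X(\lambda_ps^2+Z_{345}\chi^2)+C+U(\chi,s)\,.
\label{slice}
\end{align}
Here $C$ is homogeneous of degree three in $(\chi,s)$, with coefficients that may depend on $\phi$, and
\begin{equation}
U(\chi,s)=\tfrac14\big(\lambda_H\chi^4+\lambda_p'\chi^2s^2+\lambda_ss^4\big).
\end{equation}
Stability implies $\lambda\ge0$ and $U\ge0$. The Hessian in the vacuum is
\begin{equation}
\mathcal M=\begin{pmatrix}2\lambda v^2&Z_6v^2&av\\ Z_6v^2&\mu^2&Av\\ av&Av&m^2\end{pmatrix}.
\end{equation}
Since $h$ lies in this three-dimensional subspace, $\mathcal Mu=m_h^2u$ with $u=(\kappa,\eta,\sigma)$. Put $d=\mu^2-m_h^2$. The second row of the eigenvalue equation, and then $u^T\mathcal Mu=m_h^2$, give
\begin{align}
\kappa vZ_6+A\sigma&=-d\,\eta/v\,,\label{eig1}\\
2\lambda\kappa^2v^2+2\kappa v\,a\sigma+m^2\sigma^2&=n\,,\label{eig2}
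\end{align}
where $n=m_h^2(1-\eta^2)+d\,\eta^2$.

It is common to test stability along lines through the vacuum~\cite{HWW}. We use instead lines displaced from it in the $\phi$ direction, together with an elementary fact about quartics. Suppose $P(t)=\sum_{k=0}^4c_kt^k\ge0$ for all real $t$. For $t_1,t_2>0$, the coefficient $c_3$ cancels in $P(t_1)/t_1^3+P(-t_2)/t_2^3$. Dividing this sum by $1/t_1+1/t_2$ gives
\begin{equation}
c_0(r^2+w)+c_1r+c_2+c_4/w\ge0\,,
\end{equation}
where $r=1/t_1-1/t_2$ is any real number and $w=1/(t_1t_2)$ is any positive number. Taking the infimum over $w$,
\begin{equation}
c_0r^2+c_1r+c_2+2\sqrt{c_0c_4}\ge0\,.
\label{quartic}
\end{equation}

Fix $\phi>v$ and a real number $z$, and evaluate Eq.~(\ref{slice}) on the line $(\chi,s)=t\,(z,\sigma)$. Then
\begin{align}
c_0&=\tfrac14\lambda X^2,\qquad c_1=\tfrac12X(a\sigma+Z_6\phi z)\,,\nonumber\\
c_2&=\tfrac12m^2\sigma^2+A\phi z\sigma+\tfrac12\mu^2z^2\nonumber\\
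&\quad+\tfrac14X(\lambda_p\sigma^2+Z_{345}z^2)\,,\nonumber\\
c_4&=U(z,\sigma)\,.
\end{align}
The unknown term $C$ contributes only to $c_3$. Now choose $r=2\kappa v/X$. With this choice, $a$, $m^2$, $A$ and $Z_6$ enter Eq.~(\ref{quartic}) exactly in the combinations (\ref{eig1}) and (\ref{eig2}). We obtain, for all $X>0$ and all $z$,
\begin{equation}
n-\frac{2d\,\eta\,\phi}{v}\,z+\mu^2z^2+\frac X2\,F(z)\ge0\,,
\label{master}
\end{equation}
where
\begin{equation}
F(z)=\lambda_p\sigma^2+Z_{345}z^2+4\sqrt{\lambda\,U(z,\sigma)}\,.
\label{Fdef}
\end{equation}
The function $F$ contains only quartic couplings.

\subsection{Unitarity}

We next show that
\begin{equation}
F(z)\le\Lambda\sigma^2+\tfrac23\Lambda z^2\,.
\label{Fbound}
\end{equation}
Write $Y=\sigma^2$ and $Z=z^2$, and assume that they are not both zero. For any $\xi>0$, we have $4\sqrt{\lambda U}\le\lambda\xi+4U/\xi$. Equation~(\ref{Tel}) gives $3Z_{345}=T_{12}+T_{33}$. With $E=\xi e_1+Ze_2$, it follows that
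\begin{align}
\xi\,(3F-ZT_{33})\le{}&\tfrac12\langle E,TE\rangle+3Y\langle E,Te_s\rangle\nonumber\\
&+Y^2\langle e_s,Te_s\rangle\,.
\end{align}
The right side is $\mathrm{tr}(T\Xi)$, where, in the orthonormal basis $(E/|E|,e_s)$,
\begin{equation}
\Xi=\begin{pmatrix}\frac12|E|^2&\frac32Y|E|\\[2pt] \frac32Y|E|&Y^2\end{pmatrix}.
\end{equation}
It is therefore at most $\Lambda\|\Xi\|_1$, where $\|\Xi\|_1$ is the sum of the moduli of the eigenvalues. Since $\det\Xi\le0$,
\begin{align}
\|\Xi\|_1^2&=(\mathrm{tr}\,\Xi)^2-4\det\Xi\nonumber\\
&=\tfrac14|E|^4+8|E|^2Y^2+Y^4 .
\end{align}
Choose $\xi^2=Z^2+2Y^2$, so that $|E|^2=2(Z^2+Y^2)$. Then $\|\Xi\|_1^2=Z^4+18Z^2Y^2+18Y^4$, and
\begin{equation}
\xi^2(3Y+Z)^2-\|\Xi\|_1^2=YZ\,(6Z^2-7YZ+12Y^2)\,.
\end{equation}
The quadratic in parentheses has negative discriminant, so this is nonnegative. Hence $3F\le ZT_{33}+\Lambda(3Y+Z)$. Using $T_{33}\le\Lambda$ gives Eq.~(\ref{Fbound}).

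\subsection{The bound on $\eta$}

Define
\begin{equation}
M_0^2=m_h^2+\tfrac23\Lambda v^2
\end{equation}
and assume $M>M_0$. By Eq.~(\ref{muM}), $d>\Lambda v^2/3$. Insert Eq.~(\ref{Fbound}) into Eq.~(\ref{master}). The result is a nonnegative quadratic in $z$, and its discriminant gives
\begin{equation}
d^2\eta^2\Big(1+\frac X{v^2}\Big)\le\Big(\mu^2+\frac{\Lambda X}3\Big)\Big(n+\frac{\Lambda\sigma^2X}2\Big).
\end{equation}
Now $\mu^2n-d^2\eta^2=m_h^2(\mu^2-m_h^2\eta^2)\le m_h^2\mu^2$, and $n\le m_h^2+d\eta^2$. Dividing by $X$,
\begin{align}
\frac{d^2\eta^2}{v^2}\le{}&\frac{m_h^2\mu^2}X+\frac{\Lambda^2\sigma^2X}6\nonumber\\
&+\frac{\Lambda\sigma^2\mu^2}2+\frac\Lambda3\,(m_h^2+d\eta^2)\,.
\end{align}
The infimum of the first two terms over $X$ is $2\Lambda\sigma m_h\mu/\sqrt6$. This completes a square:
\begin{equation}
\eta^2\,d\Big(d-\frac{\Lambda v^2}3\Big)\le\Lambda v^2\Big(\frac{\sigma\mu}{\sqrt2}+\frac{m_h}{\sqrt3}\Big)^2 .
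\end{equation}
In particular,
\begin{equation}
\eta\le v\,\frac{\sqrt{\Lambda/2}\;\sigma\mu+\sqrt{\Lambda/3}\;m_h}{\mu^2-m_h^2-\Lambda v^2/3}\,.
\label{etamu}
\end{equation}
The right side decreases with $\mu$. We may therefore replace $\mu$ by its lower limit from Eq.~(\ref{muM}), and then bound that limit by $M$ in the numerator. This proves our first result.

\emph{In every stable, unitary Higgs sector made of doublets and singlets, with $M>M_0$,}
\begin{equation}
\eta\le v\,\frac{\sqrt{\Lambda/2}\;\sigma M+\sqrt{\Lambda/3}\;m_h}{M^2-M_0^2}\,.
\label{etabound}
\end{equation}
Together with Eq.~(\ref{yuk}), this is Eq.~(\ref{main}). No expansion in $v/M$ or in the mixing angles has been made.

\subsection{The optimal coefficient}

Fix $0<\sigma<1$ and $m_S\ge0$ such that $\lambda_S<\Lambda/6$, with $\lambda_S$ given by Eq.~(\ref{lamS}). Consider all stable, unitary models with singlet admixture $\sigma$ and lightest charged Higgs mass $M$, in which every physical neutral scalar other than $h$ has mass at least $m_S$. The choice $m_S=0$ imposes no restriction. Let $\eta_{\max}(M)$ be the supremum of $\eta$ over these models. Our second result is
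\begin{equation}
\lim_{M\to\infty}\frac{M\,\eta_{\max}(M)}{\sigma v}=g_*\equiv\Big[\frac\Lambda4\Big(\Lambda-\frac{14}3\lambda_S\Big)\Big]^{1/4}.
\label{sharp}
\end{equation}

We begin with the upper limit. In Eq.~(\ref{master}), set $z=d\eta\phi/(v\mu^2)$. Using $n-d^2\eta^2/\mu^2\le m_h^2$, we find
\begin{equation}
\Big(\frac{d\,\eta}{v\mu}\Big)^2\le\frac{m_h^2}X+\frac12F(z)\,.
\label{asym}
\end{equation}
Take $X=v\mu$ and let $M\to\infty$, so that also $\mu\to\infty$. Equation~(\ref{etamu}) gives $\eta=O(v/\mu)$, and hence $z^2=O(v/\mu)$. All couplings in $F$ are bounded by $\Lambda$ in modulus. Thus $F(z)-F(0)\to0$ uniformly over the models, where $F(0)=\sigma^2(\lambda_p+2\sqrt{\lambda\lambda_s})$. With Eq.~(\ref{muM}), this gives
\begin{equation}
\Big(\frac{M\eta}{\sigma v}\Big)^2\le\frac{\lambda_p}2+\sqrt{\lambda\lambda_s}+o(1)\,.
\end{equation}
Unitarity in the $(e_1,e_s)$ block requires $\lambda_p^2\le(\Lambda-6\lambda)(\Lambda-3\lambda_s)$, with both factors nonnegative. By the Cauchy--Schwarz inequality,
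\begin{align}
\frac{\lambda_p}2+\sqrt{\lambda\lambda_s}
&\le\sqrt{\frac{\Lambda-6\lambda}4}\sqrt{\Lambda-3\lambda_s}+\sqrt{\frac\lambda3}\sqrt{3\lambda_s}\nonumber\\
&\le\frac12\sqrt{\Lambda\Big(\Lambda-\frac{14}3\lambda\Big)}\,.
\label{CS}
\end{align}
Finally, $2\lambda v^2$ is the $\phi\phi$ entry of the full neutral mass matrix. Expanding $\phi$ in mass eigenstates gives
\begin{equation}
2\lambda v^2\ge\kappa^2m_h^2+(1-\kappa^2)m_S^2\,.
\label{sumrule}
\end{equation}
Since $\kappa^2\to1-\sigma^2$, we have $\lambda\ge\lambda_S-o(1)$. The limit superior in Eq.~(\ref{sharp}) is therefore at most $g_*$.

For the lower limit, we use the model of Section~\ref{sec:model} with $\beta=\pi/2$. Both steps of Eq.~(\ref{CS}) become equalities for
\begin{equation}
3\bar\lambda_s=\frac{4\bar\lambda\Lambda}{3\Lambda-14\bar\lambda}\,,\quad
\bar\lambda_p=\sqrt{(\Lambda-6\bar\lambda)(\Lambda-3\bar\lambda_s)}\,.
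\end{equation}
For $\bar\lambda<\Lambda/6$ these are positive, and the larger eigenvalue of the block (\ref{block}) equals $\Lambda$. They are realized in Eq.~(\ref{barcouplings}) by
\begin{equation}
\gamma=\sqrt{\bar\lambda_s/4\bar\lambda}\,,\qquad g^2=\tfrac12\bar\lambda_p+\sqrt{\bar\lambda\bar\lambda_s}\,.
\end{equation}
At $\bar\lambda=\lambda_S$, this gives $g=g_*$.

Now use a singlet mass slightly above $m_S$ in Eqs.~(\ref{lamS}) and (\ref{bchoice}), take the corresponding optimal $\gamma$, and lower $g$ slightly from its optimal value. The unitarity and mass conditions then hold strictly in the limit $M\to\infty$, and so they hold for all large $M$. Equation~(\ref{etamodel}) gives $M\eta/\sigma v\to g$. Since $g$ can be taken arbitrarily close to $g_*$, Eq.~(\ref{sharp}) follows.

For $\Lambda=8\pi$, the coefficient in Eq.~(\ref{etabound}) is $\sqrt{\Lambda/2}=3.54$. At $\sigma=0.05$, the optimal coefficient is $g_*=3.52$, $3.49$ and $3.11$ for $m_S=0.5$, $3$ and $10$~TeV. The singlet can thus lie well beyond the reach of the LHC at little cost.

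It cannot, however, decouple together with the doublet. For $m_S>m_h$, Eq.~(\ref{sumrule}) and $\lambda\le\Lambda/6$ imply
\begin{equation}
\sigma^2\le\frac{\Lambda v^2/3-m_h^2}{m_S^2-m_h^2}\,.
\end{equation}
If $m_S$ is of order $M$, then $\sigma=O(v/M)$, and Eq.~(\ref{etabound}) returns to the familiar $v^2/M^2$ behavior.

\section{Effects on the fermion Yukawa couplings}

Suppose that a deviation $\delta_f$ is observed. Solving Eq.~(\ref{main}) for $M$, we find that there must be a charged Higgs boson with
\begin{equation}
M\le\frac{M_1}2+\sqrt{\frac{M_1^2}4+M_2^2+M_0^2}\,,
\label{reach}
\end{equation}
where
\begin{equation}
M_1=\sqrt{\frac\Lambda2}\,\frac{\zeta_f\,\sigma v}{\delta_f}\,,\qquad
M_2^2=\sqrt{\frac\Lambda3}\,\frac{\zeta_f\,m_hv}{\delta_f}\,.
\end{equation}
This also holds trivially if $M\le M_0$. Because $\sigma^2\le1-\kappa_V^2$, the measurement of the $hZZ$ coupling at the same collider supplies an upper limit on $\sigma$.

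Table~\ref{tab} evaluates Eqs.~(\ref{reach}) and (\ref{etamodel}). We use the round thresholds $\delta_b=1.5\%$ and $\delta_c=3\%$. These correspond to three standard deviations for errors of 0.5\% and 1\%, which are representative of the projections in Ref.~\cite{factories}. We take $\sigma=0.05$. The $hZZ$ coupling is then lowered by 0.13\%, which is comparable to its smallest projected uncertainty. At the largest values of $\tan\beta$ shown, the couplings of $b$ and $c$ to the heavy doublet are still no larger than about one.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & & $\sigma=0$ & \multicolumn{3}{c}{$\sigma=0.05$}\\
Deviation & $\tan\beta$ & bound & $g=1$ & $g=3.5$ & bound\\
\hline
$\delta_b=1.5\%$ & 10 & 7.8 & 8.2 & 28.5 & 31.1\\
$\delta_b=1.5\%$ & 50 & 17.3 & 41 & 143 & 148\\
$\delta_c=3\%$ & 10 & 5.6 & 4.2 & 14.3 & 16.5\\
$\delta_c=3\%$ & 300 & 29.9 & 123 & 430 & 439
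\end{tabular}
\end{ruledtabular}
\caption{Heavy Higgs mass $M$, in TeV, for a given Yukawa deviation. The columns marked ``bound'' are Eq.~(\ref{reach}) with $\Lambda=8\pi$, rounded up. They apply to every stable, unitary doublet--singlet model with $\zeta_f\le\tan\beta$. The other two columns are attained by the model of Eq.~(\ref{model}) and are rounded down. The $b$ rows use Type~II couplings and the $c$ rows use flavorful couplings.}
\label{tab}
\end{table}

The model entries use $\gamma=0$ and $m_S=500$~GeV in Eq.~(\ref{bchoice}). In every row, Eq.~(\ref{lambar}) gives $\bar\lambda<0.14$, and Eq.~(\ref{m0}) gives $m_0^2>0$. The unitarity condition (\ref{unit0}) holds at $g=3.5$ for $\bar\lambda\le0.2$, so all of these models satisfy our assumptions. For $g=1$ the largest partial wave is only $|a_0|\simeq0.05$.

Consider first the column with $\sigma=0$. At $\tan\beta=10$, the bounds of 5.6 and 7.8~TeV are close to the reach reported in Ref.~\cite{MWP}. Adding more doublets or CP phases cannot raise the reach beyond these values.

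A small singlet admixture changes the picture. At the same $\tan\beta$, the $b$ coupling is sensitive to a doublet at 28~TeV. At large $\tan\beta$, even the weakly coupled model with $g=1$ exceeds the $\sigma=0$ bound by factors of 2.4 and 4.1. In these two rows, the model with $g=3.5$ comes within 3\% of the general upper bound.

In Ref.~\cite{MWP}, the range of $\tan\beta$ was limited by searches for $h\to\tau\mu$. That restriction is not needed at the edge of the reach. In the flavorful models, the off-diagonal coupling has magnitude $\eta\,|m'_{\mu\tau}|/(vs_\beta c_\beta)$, with $m'_{\mu\tau}\sim m_\mu$~\cite{F2HDM}. At large $\tan\beta$ it depends only on $\eta\tan\beta\simeq\delta_c$. For $\delta_c=3\%$ we estimate
\begin{equation}
\mathrm{BR}(h\to\tau\mu)\sim2\delta_c^2\,\mathrm{BR}(h\to\mu\mu)_{\rm SM}\simeq4\times10^{-7},
\end{equation}
far below the limit of $1.5\times10^{-3}$~\cite{CMS}.

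The singlet-like boson couples to $W$, $Z$ and $t$ with about $\sigma$ times the SM strength. Its production in gluon and vector boson fusion is therefore a few per mil of that of a SM Higgs boson of the same mass. Its couplings to the fermions of $\Phi_1$ are about $\delta_f/\sigma$ times the SM values. Tree-level flavor-changing couplings are absent in the Type~II model, and also in the flavorful models if both Yukawa matrices of each fermion type are diagonal in the mass basis. For other textures, meson mixing must be checked case by case. We have not carried out a global fit.

\section{Conclusions}

We have bounded the Yukawa coupling deviations of the 125~GeV boson in terms of the heavy Higgs mass, for any number of doublets and singlets. The bound, Eq.~(\ref{main}), follows from vacuum stability and unitarity alone. Its leading term falls as $1/M$, and Eq.~(\ref{sharp}) gives the exact optimal coefficient of that term. The resulting reach is
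\begin{equation}
M\simeq g_*\,\zeta_f\,\sigma\,v/\delta_f\,.
\end{equation}
Halving the threshold $\delta_f$ thus doubles the reach, where in the 2HDM it gains only a factor $\sqrt2$. With a singlet admixture too small to be established through the $hZZ$ coupling, the $b$ and $c$ couplings are sensitive to doublets above 100~TeV.

These statements have definite limits. They are tree-level results, and loop corrections will be important for couplings near the unitarity limit. They assume absolute stability, and they do not cover higher $SU(2)$ multiplets or new fermions. We have proved optimality for the $1/M$ term, but not for the subleading terms of Eq.~(\ref{main}). The reach refers to the doublet that causes the deviation, and the largest values require a singlet that is lighter than this doublet. As in any model with a very heavy doublet, the lighter scalar masses must be tuned.

The result also shows how the measurements at a Higgs factory work together. A non-universal Yukawa deviation would point to a new doublet. For a given coupling of that doublet to fermions, the $hZZ$ measurement would then set a ceiling on its mass, and so give a target for a later collider.

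\begin{thebibliography}{99}

\bibitem{discovery} ATLAS Collaboration, Phys.\ Lett.\ B \textbf{716}, 1 (2012); CMS Collaboration, Phys.\ Lett.\ B \textbf{716}, 30 (2012).

\bibitem{factories} D.~Atti\'e \emph{et al.}, arXiv:2503.19983; M.~Benedikt \emph{et al.}, arXiv:2505.00272; H.~Cheng \emph{et al.}, arXiv:2205.08553.

\bibitem{MWP} K.~Maayergi, D.~G.~E.~Walker and M.~E.~Peskin, Phys.\ Rev.\ D \textbf{112}, 075032 (2025), arXiv:2506.16587.

\bibitem{F2HDM} W.~Altmannshofer, J.~Eby, S.~Gori, M.~Lotito, M.~Martone and D.~Tuckler, arXiv:1610.02398; W.~Altmannshofer and B.~Maddock, arXiv:1805.08659.

\bibitem{MSSM} K.~Maayergi, D.~G.~E.~Walker, M.~Fagundes-Rocha and M.~E.~Peskin, arXiv:2611.33071.

\bibitem{Peskin} M.~E.~Peskin, arXiv:2209.03303.

\bibitem{GH} J.~F.~Gunion and H.~E.~Haber, Phys.\ Rev.\ D \textbf{67}, 075019 (2003).

\bibitem{Batell} B.~Batell, N.~Lange, D.~McKeen, M.~Pospelov and A.~Ritz, arXiv:1606.04943; B.~Batell, A.~Freitas, A.~Ismail, D.~McKeen and M.~Rai, arXiv:2107.08059.

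\bibitem{Delaunay} C.~Delaunay, T.~Kitahara, Y.~Soreq and J.~Zupan, arXiv:2501.16477.

\bibitem{mixing} M.~Badziak, M.~Olechowski and S.~Pokorski, arXiv:1304.5437; K.~Huitu, V.~Keus, N.~Koivunen and O.~Lebedev, arXiv:1603.06614; H.~Davoudiasl and P.~P.~Giardino, arXiv:2311.12112.

\bibitem{Erdelyi} B.~A.~Erdelyi, R.~Gr\"ober and N.~Selimovi\'c, arXiv:2410.08272.

\bibitem{KY} S.~Kanemura and K.~Yagyu, arXiv:1509.06060.

\bibitem{2HDMbounds} D.~Jur\v{c}iukonis and L.~Lavoura, arXiv:1807.04244; H.~Bahl, M.~Carena, N.~M.~Coyle, A.~Ireland and C.~E.~M.~Wagner, arXiv:2210.00024.

\bibitem{Luty} F.~Abu-Ajamieh, S.~Chang, M.~Chen and M.~A.~Luty, arXiv:2009.11293.

\bibitem{LQT} B.~W.~Lee, C.~Quigg and H.~B.~Thacker, Phys.\ Rev.\ D \textbf{16}, 1519 (1977).

\bibitem{GI} I.~F.~Ginzburg and I.~P.~Ivanov, Phys.\ Rev.\ D \textbf{72}, 115010 (2005).

\bibitem{Bento} M.~P.~Bento, H.~E.~Haber, J.~C.~Rom\~ao and J.~P.~Silva, arXiv:1808.07123.

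\bibitem{HWW} W.~G.~Hollik, G.~Weiglein and J.~Wittbrodt, arXiv:1812.04644.

\bibitem{CMS} CMS Collaboration, Phys.\ Rev.\ D \textbf{104}, 032013 (2021).

\end{thebibliography}

\end{document}
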